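\documentclass[reqno,12pt]{amsart}
\usepackage{a4wide,amssymb,mathtools,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Leb}{\mathcal{L}}
\newcommand{\m}{\mathfrak{m}}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{On the failure of the Brenier theorem in non-branching spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that optimal transport maps need not exist in a non-branching geodesic space with a doubling measure, even when both marginals are absolutely continuous. The counterexample is a continuous Riemannian metric on $\R^n$, $n\ge3$, arbitrarily close to the Euclidean one. It is therefore Ahlfors regular, supports a Poincar\'e inequality, and has only Euclidean tangents. The optimal plan is unique, is the same for all the costs $d^p$, $p\ge1$, and gives zero mass to every graph. We deduce this from a realisation theorem: an arbitrary compact relation between two boxes can be prescribed, on sets of almost full volume, as the set of pairs that are joined by transport rays of the height function in a non-branching metric.
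\end{abstract}
\maketitle

\section{Introduction}
By the theorems of Brenier \cite{Brenier} and McCann \cite{McCann}, the quadratic transport problem on a smooth Riemannian manifold is solved by a map whenever the first marginal is absolutely continuous. The natural hypothesis for extending this to metric measure spaces is that geodesics do not branch. It guarantees that the geodesics of an optimal plan do not meet at intermediate times, so that the transport from any interior point of a Wasserstein geodesic is given by a map \cite[Chapter 7]{Villani}. To reach the initial time one needs some compatibility between the measure and the distance. The basic problem is whether the usual conditions of analysis on metric spaces, doubling and a Poincar\'e inequality, provide it.

We prove that they do not (Theorem \ref{main}). Our space is $\R^n$, $n\ge 3$, with a non-branching continuous Riemannian metric that is $(1+\varepsilon)$-biLipschitz to the Euclidean one. Thus Ahlfors regularity, rectifiability and Euclidean tangents do not help either. More generally, we show that non-branching puts no restriction on which pairs of points are the two ends of a transport ray, once sets of small volume are discarded (Theorem \ref{realise}). In particular, the set of points equidistant from two given points may have positive volume (Corollary \ref{bisector}).

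The known positive results add to non-branching a hypothesis of one of two kinds. The first kind controls the measure along geodesics. Gigli \cite{Gigli} used the curvature-dimension condition. Cavalletti and Huesmann \cite{CH} replaced it with a weak contraction property, which they showed to imply local doubling, and these results were extended to essentially non-branching spaces by Cavalletti and Mondino \cite{CM} and by Kell \cite{Kell}. The second kind makes non-branching quantitative. Ambrosio and Rajala \cite[Theorem 4.3]{AR} treated doubling spaces that are \emph{strongly} non-branching and have a non-branching tangent almost everywhere, under an entropy bound on the interpolating measures. Closest to the present paper is the work of Li, Magnabosco and Schultz \cite{LMS}, who proved that local doubling suffices in \emph{locally-uniformly} non-branching spaces. These results leave open whether plain non-branching is enough in the doubling case, and to our knowledge no answer was known. The counterexamples that we are aware of have branching geodesics, as in \cite{Magnabosco}, or concern a geodesic distance that does not induce the topology, as in \cite[Section 10]{BC}.

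In a counterexample, transport rays must start from a set of positive measure and be disjoint afterwards. Families of disjoint segments in $\R^3$ whose endpoints have positive measure were constructed by Larman \cite{Larman}, and their relevance to optimal transport was pointed out by Ambrosio, Kirchheim and Pratelli \cite{AKP}. We build a curved family of this type, with many rays at each endpoint, and adapt the metric to it. The difficulty is to control all the \emph{other} geodesics, since branching occurs already for $C^{1,\alpha}$ metrics \cite{HW}. We do this by confining each step of the construction to small boxes surrounded by walls, in such a way that the distances between points outside the boxes hardly change. The limit then inherits non-branching from its smooth approximations.

\section{Preliminaries}
Throughout, $n\ge3$. Points and vectors of $\R^n$ are written as $p=(p',p_n)\in\R^{n-1}\times\R$, and we call $p'$ the \emph{horizontal position} and $p_n$ the \emph{height} of $p$. The Euclidean norm is $|\cdot|$, the Lebesgue measure is $\Leb^n$, and $B_k$ is the closed Euclidean ball of radius $k$ about the origin. Geodesics are length minimising and have constant speed.

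\subsection{Transport plans and branching}
A \emph{plan} between Borel probability measures $\mu_0,\mu_1$ on a metric space $(X,d)$ is a probability measure $\sigma$ on $X\times X$ with these marginals. It is \emph{optimal} for a cost $c$ if it minimises $\int c\,\mathrm d\sigma$, and it is \emph{induced by a map} if it is concentrated on the graph of a Borel map $X\to X$.

A geodesic space is \emph{non-branching} if any two geodesics $[0,1]\to X$ that agree on $[0,s]$ for some $s>0$ are equal. For a smooth metric this property has the following stable form.

\begin{lemma}\label{stable}
Let $d$ be the distance of a smooth complete Riemannian metric on $\R^n$, and let $k\ge1$. There is $\delta>0$ with the following property. If $o,p,q_1,q_2\in B_k$ satisfy $d(o,p)\ge1/k$ and
\[d(o,p)+d(p,q_i)\le d(o,q_i)+\delta,\qquad i=1,2,\]
then $d(q_1,q_2)<|d(p,q_1)-d(p,q_2)|+1/k$.
\end{lemma}
\begin{proof}
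Otherwise compactness gives four points that satisfy the hypotheses with $\delta=0$ and violate the conclusion. Fix a geodesic from $o$ to $p$, with final unit direction $v$. Followed by a geodesic from $p$ to $q_i$ it is still minimising, hence smooth, so $q_i=\exp_p(d(p,q_i)v)$. Therefore $d(q_1,q_2)\le|d(p,q_1)-d(p,q_2)|$, a contradiction.
\end{proof}

\subsection{Metrics calibrated by the height}
By a \emph{triple} $(b,\Lambda,\lambda)$ we mean continuous maps $b\colon\R^n\to\R^{n-1}$ and $\Lambda,\lambda\colon\R^n\to[1,\infty)$ that equal $(0,1,1)$ outside a compact set. A triple defines a continuous Riemannian metric $g$ by
\begin{equation}\label{metric}
|v|_g=\lambda\sqrt{v_n^2+\Lambda^2|v'-v_nb|^2}.
\end{equation}
The distance $d$ is the infimum of the lengths $\ell_g(\gamma)=\int|\dot\gamma|_g$ of Lipschitz curves. It is biLipschitz to the Euclidean distance, so $(\R^n,d)$ is proper and geodesic. By continuity of $g$, near any point $p$ the distance $d$ is $(1+o(1))$-biLipschitz to that of the constant metric $g(p)$. Hence all Gromov--Hausdorff tangents are Euclidean, and the metric speed of a Lipschitz curve is $|\dot\gamma|_g$ almost everywhere.

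A $C^1$ curve $t\mapsto(x(t),t)$ on a compact interval is an \emph{integral curve} of $b$ if $\dot x(t)=b(x(t),t)$. It is \emph{calibrated} if, in addition, $\lambda=1$ along it.

\begin{lemma}\label{calib}
If $p_n>q_n$, then $d(p,q)\ge p_n-q_n$, with equality if and only if $p$ and $q$ are joined by a calibrated curve.
\end{lemma}
\begin{proof}
By \eqref{metric} we have $|v|_g\ge|v_n|$, and for $v\ne0$ equality holds exactly when $\lambda=1$ and $v'=v_nb$. This gives the inequality, and equality when there is a calibrated curve. Conversely, if equality holds, then a unit speed geodesic from $q$ to $p$ has $\dot\gamma_n=|\dot\gamma|_g=1$ almost everywhere. By continuity of $b$ and $\lambda$ it is calibrated.
\end{proof}

\section{Failure of the Brenier theorem in non-branching spaces}
We begin by recalling the result that our examples complement. Here $A_{t,x}$ is the set of points $\gamma_t$, where $\gamma\colon[0,1]\to X$ is a geodesic from a point of $A$ to $x$.

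\begin{theorem*}[Cavalletti--Huesmann \cite{CH}]
Let $(X,d)$ be a proper non-branching geodesic space, and let $\m$ be a locally finite measure with full support. Suppose that for every compact $K\subset X$ there are $\delta\in(0,1]$ and a measurable $f\colon[0,1]\to(0,1]$ with $\limsup_{t\to0}f(t)>\frac12$ such that
\[\m(A_{t,x})\ge f(t)\,\m(A)\]
for all compact $A\subset K$, $x\in K$ and $t\le\delta$. Let $\phi$ be strictly convex and non-decreasing. If $\mu_0\ll\m$ and the cost $\phi(d)$ of transporting $\mu_0$ to $\mu_1$ is finite, then the optimal plan is unique and induced by a map.
\end{theorem*}

The contraction hypothesis cannot be replaced by doubling, nor by any other condition that holds in $\R^n$ and is invariant under biLipschitz changes of the distance.

\begin{theorem}\label{main}
Let $n\ge3$ and $\varepsilon\in(0,\frac12)$. There are a continuous Riemannian metric $g$ on $\R^n$, with distance $d$, and compactly supported probability measures $\mu_0,\mu_1\ll\Leb^n$ with bounded densities, with the following properties:
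\begin{enumerate}
\item $(1-\varepsilon)|v|\le|v|_g\le(1+\varepsilon)|v|$ everywhere, and $(\R^n,d)$ is non-branching.
\item There is a plan $\sigma$ between $\mu_0$ and $\mu_1$ which is the only optimal plan for every cost $\phi(d)$ with $\phi\colon[0,\infty)\to\R$ convex and strictly increasing.
\item The plan $\sigma$ gives zero mass to the graph of every Borel map $\R^n\to\R^n$.
\end{enumerate}
In particular, there is no optimal map for the cost $d^p$, for any $p\in[1,\infty)$.
\end{theorem}

By (1), the space is Ahlfors $n$-regular and supports a $(1,1)$-Poincar\'e inequality, with respect to either $\Leb^n$ or the volume measure of $g$. Theorem \ref{main} is a consequence of the following more flexible statement.

\begin{theorem}\label{realise}
Let $n\ge3$ and $\varepsilon\in(0,\frac12)$. There is $w_0>0$ such that the boxes
\[Q_+=[-w_0,w_0]^{n-1}\times[1,3],\qquad Q_-=[-w_0,w_0]^{n-1}\times[-3,-1]\]
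have the following property. For every non-empty compact set $\Gamma\subset Q_+\times Q_-$ there are a continuous Riemannian metric $g$ on $\R^n$, with distance $d$, and totally disconnected compact sets $A_\pm\subset Q_\pm$ with $\Leb^n(A_\pm)\ge(1-\varepsilon)\Leb^n(Q_\pm)$, such that:
\begin{enumerate}
\item $(1-\varepsilon)|v|\le|v|_g\le(1+\varepsilon)|v|$ everywhere, $g$ is smooth outside $A_+\cup A_-$, and $g$ is Euclidean outside $Q_+\cup Q_-$.
\item $(\R^n,d)$ is non-branching.
\item For $p\in A_+$ and $q\in A_-$ we have $d(p,q)\ge p_n-q_n$, with equality if and only if $(p,q)\in\Gamma$.
\end{enumerate}
\end{theorem}

Take $\Gamma=Q_+\times Q_-$. By Fubini's theorem $A_-$ contains two distinct points of the same height, and every point of $A_+$ is equidistant from them. This gives the next corollary.

\begin{corollary}\label{bisector}
There are a metric as in Theorem \ref{main}(1) and points $q_1\neq q_2$ such that the set $\{p: d(p,q_1)=d(p,q_2)\}$ has positive volume.
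\end{corollary}

Our construction gives no useful modulus of continuity for $g$, which suggests the following question.
\begin{question}
Can the metric in Theorem \ref{main} be chosen H\"older continuous, or of class $C^1$?
\end{question}

\begin{proof}[Proof of Theorem \ref{main}]
Let $I=[-w_0,w_0]$, and let $(f_1,f_2)\colon I\to I^2$ be a rescaled Hilbert curve. It is continuous and pushes normalised length to normalised area. Hence the map
\[T\colon Q_-\to Q_+,\qquad T(q)=(f_1(q_1),q_2,\dots,q_{n-1},q_n+4),\]
is continuous and preserves $\Leb^n$. Apply Theorem \ref{realise} to $\Gamma=\{(T(q),q):q\in Q_-\}$. The compact set $E=A_-\cap T^{-1}(A_+)$ has volume at least $(1-2\varepsilon)\Leb^n(Q_-)>0$. Put
\[\mu_1=\frac{\Leb^n|_E}{\Leb^n(E)},\qquad\mu_0=T_\#\mu_1\le\frac{\Leb^n|_{A_+}}{\Leb^n(E)},\qquad\sigma=(T,\mathrm{id})_\#\mu_1.\]
Then $d=4$ holds $\sigma$-almost everywhere, so the cost of $\sigma$ is $\phi(4)$. For any plan $\tilde\sigma$ between $\mu_0$ and $\mu_1$, Jensen's inequality gives
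\[\int\phi(d)\,\mathrm d\tilde\sigma\ge\phi\Big(\int d\,\mathrm d\tilde\sigma\Big)\ge\phi\Big(\int(p_n-q_n)\,\mathrm d\tilde\sigma(p,q)\Big)=\phi(4).\]
If equality holds, then $d(p,q)=p_n-q_n$ almost everywhere, so $\tilde\sigma$ is concentrated on $\Gamma$. Since its second marginal is $\mu_1$, we get $\tilde\sigma=\sigma$.

Let $S=(S_1,\dots,S_n)$ be a Borel map. The $\sigma$-mass of its graph is $\mu_1(\{q:q=S(T(q))\})$, and on this set $f_2(q_1)=f_2(S_1(T(q)))$. For $q$ uniformly distributed in $Q_-$, the pair $(T(q),f_2(q_1))$ is uniformly distributed in $Q_+\times I$, so it lies on the graph of a given Borel function with probability zero. This proves (3).
\end{proof}

We turn to Theorem \ref{realise}. From now on $0<\tau\le1/(1000n^2)$, and $rC$ denotes the dilate of a box $C$ by the factor $r$ about its centre.

\begin{definition}
A \emph{$\tau$-cell} is a translate $C$ of $[-w,w]^{n-1}\times[-h,h]$, where $w=\tau^8h$. With the notation $C^k=(1-k\tau)C$, we call
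\[C\setminus C^1\ \text{the \emph{collar}},\quad C^2\setminus\operatorname{int}C^3\ \text{the \emph{wall}},\quad C^4\ \text{the \emph{room}},\quad C^5\ \text{the \emph{core}}\]
of $C$. The \emph{floor} is the part of the wall that is not higher than the bottom face of $C^3$, and the \emph{roof} is the part that is not lower than the top face of $C^3$.

We say that $C$ is an \emph{upper cell} for a triple $(b,\Lambda,\lambda)$ if
\begin{itemize}
\item $b=0$, $\Lambda=1$ and $\lambda\le1+\tau$ on $C$,
\item $\lambda=1$ on the collar and on the room,
\item $\lambda=1+\tau$ at every point of the wall outside the floor.
\end{itemize}
A \emph{lower cell} is defined in the same way, with the roof in place of the floor.
\end{definition}

Cells will be produced as follows. Let $Z$ be a compact, possibly empty, subset of the horizontal projection of $\frac12C$. Choose a smooth $\psi\colon C\to[0,1]$ that equals $1$ on the wall and vanishes on the collar and the room. Choose a smooth $\omega\colon\R^{n-1}\to[0,1]$, supported in the projection of the core, with $\{\omega=1\}=Z$. Set $b=0$, $\Lambda=1$ and
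\begin{equation}\label{door}
\lambda(p)=\begin{cases}1+\tau\psi(p)(1-\omega(p'))&\text{in the lower half of }C,\\ 1+\tau\psi(p)&\text{in the upper half of }C.\end{cases}
\end{equation}
The two expressions agree near the middle height, so $\lambda$ is smooth. We call the result an upper cell with \emph{door} $Z$. In the lower half of $C$ we have $\lambda(p)=1$ whenever $p'\in Z$, and on the floor only then. Exchanging the two halves gives a lower cell with door $Z$.

The wall has two purposes. The first is to stop calibrated curves.

\begin{lemma}\label{block}
Let $C$ be an upper cell for some triple, and consider any triple that agrees with it on $C\setminus C^5$. If a curve calibrated for the latter triple meets the core of $C$, then its highest point lies in $C$. For a lower cell the same holds with the lowest point.
\end{lemma}
\begin{proof}
Follow the curve upwards from its highest point in the core. As long as it stays in $C$ it is vertical, since $b=0$ there. To leave $C$ it would have to cross the roof, where $\lambda>1$. The case of a lower cell is symmetric.
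\end{proof}

The second purpose is to make small shears inside the core useless as shortcuts between points outside the cell.

\begin{lemma}\label{shield}
Let $C$ be an upper or lower $\tau$-cell for a triple with metric $g$ and distance $d$. Let $\tilde g$ be given by a triple $(\tilde b,\tilde\Lambda,\tilde\lambda)$ that agrees with the first one on $C\setminus C^5$. Suppose that on the core $|\tilde b|\le\tau^6$, and $\tilde\Lambda=1+\tau$ wherever $\tilde b\ne0$. Then every Lipschitz curve $\gamma$ in $C$ with endpoints $p,q\in\partial C$ satisfies $\ell_{\tilde g}(\gamma)\ge d(p,q)$.
\end{lemma}
\begin{proof}
By symmetry we may assume that $C$ is an upper cell. Put $H=\tau^{-3}w=\tau^5h$. We first claim that, everywhere in $C$,
\begin{equation}\label{oblique}
\langle\xi,v\rangle\le|v|_{\tilde g}\qquad\text{whenever }|\xi|=1\text{ and }|\xi'|\ge\tau^4/2.
\end{equation}
Where $\tilde b=0$ we have $|v|_{\tilde g}\ge|v|$. Elsewhere, write
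\[\langle\xi,v\rangle=(\xi_n+\langle\tilde b,\xi'\rangle)v_n+\langle\xi',v'-v_n\tilde b\rangle\]
and use the Cauchy--Schwarz inequality together with
\[(\xi_n+\langle\tilde b,\xi'\rangle)^2+(1+\tau)^{-2}|\xi'|^2\le\xi_n^2+3\tau^6|\xi'|+(1-\tau)|\xi'|^2\le1.\]

If $\gamma$ misses the core, then $\ell_{\tilde g}(\gamma)=\ell_g(\gamma)$ and we are done. So let $z$ be a point of $\gamma$ in the core, and let $V=\int|\dot\gamma_n|$.

\emph{Case 1: $V<H$.} Let $a_1$ and $a_2$ be the first and the last point of $\gamma$ in the room. Their heights differ from that of $z$ by less than $H<\tau h$. Hence they lie on the lateral boundary of the room, and $|a_i'-z'|\ge\tau w$. The unit vector $\xi$ in the direction of $a_i-z$ therefore satisfies
\[|\xi'|\ge\frac{\tau w}{\sqrt{\tau^2w^2+H^2}}\ge\frac{\tau^4}2.\]
By \eqref{oblique}, the part of $\gamma$ between $a_1$ and $a_2$ has $\tilde g$-length at least $|a_1-z|+|z-a_2|$. This is at least $d(a_1,a_2)$, because $g$ is Euclidean in the room. On the rest of $\gamma$ the two metrics agree, so the conclusion follows.

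\emph{Case 2: $V\ge H$.} Let $s=|p_n-q_n|$ and $m=\max\{s,H\}\le V$. We show that
\begin{equation}\label{two}
d(p,q)\le m+\tau^2w\le\ell_{\tilde g}(\gamma).
\end{equation}

Both before and after $z$, the curve contains an arc in the wall that joins $\partial C^2$ to $\partial C^3$, and so has Euclidean length at least $\tau w$. If $\lambda=1+\tau$ on one of these two arcs, then $|\dot\gamma|_{\tilde g}\ge|\dot\gamma_n|+\tau|\dot\gamma|$ on it, and $\ell_{\tilde g}(\gamma)\ge V+\tau^2w$. Otherwise $\gamma$ meets the floor both before and after $z$. The floor lies at least $2\tau h$ below $z$, so
\[\ell_{\tilde g}(\gamma)\ge V\ge s+4\tau h\ge m+\tau^2w.\]
This proves the second inequality in \eqref{two}.

For the first we use paths in the collar, where $g$ is Euclidean. Since $n\ge3$, the boundary of $[-w,w]^{n-1}$ is connected, and its intrinsic diameter is at most $6nw$. So $p$ and $q$ are joined in $\partial C$ by a path of length at most $s+8nw$. If $s\le H/2$, this is at most $H$, as required.

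Suppose that $s>H/2$ and, say, $p_n>q_n$. Join $p$ by a segment to a point of the lateral boundary of $C$ at height $p_n-H/6$, taking the segment vertical if $p$ lies on the lateral boundary. If it does not, then $p$ lies on the top face, and the segment stays in the collar because $H/6<\tau h$. Join $q$ in the same way to a lateral point at height $q_n+H/6$. Finally, join the two new points by a path of constant slope in the lateral boundary. Each of the three pieces has height at least $H/6$ and horizontal length at most $6nw$. Its length thus exceeds its height by at most $(6nw)^2/(H/3)=108n^2\tau^3w$. Hence $d(p,q)\le s+324n^2\tau^3w\le m+\tau^2w$.
\end{proof}

Fix now $\tau_0=\varepsilon/(1000n^2)$ and $w_0=\tau_0^8$, so that $Q_\pm$ are $\tau_0$-cells, and fix $\Gamma$ as in Theorem \ref{realise}. Cells $C\subset Q_+$ and $D\subset Q_-$ are \emph{related} if $(C\times D)\cap\Gamma\neq\varnothing$. A \emph{link} from $C$ to $D$ is a calibrated curve that joins the interiors of their cores and has a neighbourhood on which $\lambda=1$.

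\begin{definition}
A \emph{$\tau$-configuration} consists of a smooth triple and finitely many pairwise disjoint $\tau$-cells, each of which is an upper cell contained in $Q_+$ or a lower cell contained in $Q_-$, such that for every upper cell $C$ and every lower cell $D$:
\begin{enumerate}
\item[(C1)] if $C$ and $D$ are related, then there is a link from $C$ to $D$;
\item[(C2)] if a calibrated curve joins the cores of $C$ and $D$, then $C$ and $D$ are related.
\end{enumerate}
\end{definition}

\begin{lemma}\label{refine}
Let a $\tau$-configuration be given, and let $\Sigma\subset\R^n$ be a finite union of compact Lipschitz curves. Then there is a $\frac\tau2$-configuration with the following properties:
\begin{enumerate}
\item[(a)] Every new cell lies in the core of an old cell and has at most half the diameter of that cell. The new cells fill at least the fraction $1-9n\tau$ of the volume of each old cell.
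\item[(b)] The new triple agrees with the old one on $\Sigma$ and outside the old cores.
\item[(c)] On the old cores the new triple satisfies $|b|\le\tau^6$ and $\Lambda,\lambda\le1+\tau$, and $\Lambda=1+\tau$ wherever $b\ne0$.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Step 1: the new cells.} For each old cell $C$, divide $C^7$ into congruent closed tiles by cutting its vertical edges into $M$ equal parts and its horizontal edges into $2^8M$ equal parts. The tiles are $\frac\tau2$-cells. The new cells are the boxes $(1-\tau)P$, where $P$ is a tile that does not meet $\Sigma$. Since $\Sigma$ is compact and $\Leb^n(\Sigma)=0$, for large $M$ the discarded tiles have total volume at most $\tau\Leb^n(C)$. As $(1-7\tau)^n(1-\tau)^n\ge1-8n\tau$, we obtain (a).

\emph{Step 2: one curve for each related pair.} Let $e=(\hat C,\hat D)$ be a related pair of new cells. The old cells $C\supset\hat C$ and $D\supset\hat D$ are related, so there is a link from $C$ to $D$. It is vertical in $C$ and in $D$, and by Lemma \ref{block} it meets no other old core. We keep the part of the link between the two cores and continue it differently inside them.

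Let $P$ be the tile of $\hat C$. From the bottom face of $C^5$, continue upwards along five segments:
\begin{itemize}
\item vertically to the bottom face of $C^6$;
\item straight to the point of the bottom face of $C^7$ on the vertical line through a chosen bottom vertex of $P$;
\item vertically to that vertex (this segment may be trivial);
\item straight to the centre of the bottom face of $(1-\frac\tau2)P$;
\item vertically to the centre of $\hat C$.
\end{itemize}
The two oblique segments have slope $|\dot x|$ at most $2\sqrt n\,\tau^7\le\tau^6$. The third segment runs in the boundaries of tiles. So the path meets no new cell except $\hat C$, which it meets only along the last segment. Mollifying near the corners makes the path smooth and preserves these properties. Do the symmetric construction in $D$. We obtain a smooth curve $t\mapsto(x(t),t)$ between the centres of $\hat D$ and $\hat C$.

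This curve belongs to a family indexed by small $y\in\R^{n-1}$. Namely, translate its part in $C$ horizontally by $y$, continue downwards along an integral curve of the old $b$, and translate the part in $D$ so that it fits. For small $y$ the resulting curve $t\mapsto(x^y(t),t)$ has these properties:
\begin{itemize}
\item[(i)] The old $\lambda$ equals $1$ in a neighbourhood of it. It meets no old cores other than $C^5$ and $D^5$, and outside these it is an integral curve of the old $b$.
\item[(ii)] In $C^5$ and $D^5$ it has slope at most $\tau^6$, and it is vertical near their boundaries.
\item[(iii)] It meets no new cells other than $\hat C$ and $\hat D$. It is vertical in and near these two cells, and it ends at their middle heights, in the interiors of $\frac12\hat C$ and $\frac12\hat D$.
\end{itemize}
The map $(y,t)\mapsto(x^y(t),t)$ is a diffeomorphism onto its image. Hence the set of $y$ for which the curve meets a given finite union of Lipschitz curves has Hausdorff dimension at most one, and so it is null in $\R^{n-1}$. Choosing $y$ for one pair after another, we obtain curves $\gamma_e(t)=(x_e(t),t)$ that satisfy (i)--(iii), are pairwise disjoint, and do not meet $\Sigma$.

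\emph{Step 3: the new $b$ and $\Lambda$.} Let $K_e$ be the closure of the set of points of $\gamma_e$ in $C^5\cup D^5$ at which $\dot x_e\ne0$. Choose pairwise disjoint open sets $N_e\supset K_e$ in the interior of $C^5\cup D^5$. By (ii) and (iii), we can take $N_e$ so small that it misses $\Sigma$, the new cells and the other curves, and that $x_e$ is defined at all heights occurring in $N_e$. Take $\chi_e,\tilde\chi_e\in C_c^\infty(N_e)$ with values in $[0,1]$, such that $\chi_e=1$ on $K_e$ and $\tilde\chi_e=1$ on the support of $\chi_e$. On $N_e$, where the old triple is $(0,1,1)$, set
\[b(p)=\chi_e(p)\,\dot x_e(p_n),\qquad\Lambda(p)=1+\tau\tilde\chi_e(p).\]
Leave $b$ and $\Lambda$ unchanged elsewhere. Each $\gamma_e$ is now an integral curve of the new $b$.

\emph{Step 4: the new $\lambda$.} For $e=(\hat C,\hat D)$, choose a small closed ball $Z_e\subset\R^{n-1}$ centred at the horizontal position of $\gamma_e$ in $\hat C$. Consider the integral curves of the new $b$ that start at the middle height of $\hat C$, with horizontal position in $Z_e$, and descend to the middle height of $\hat D$. By continuous dependence on the initial point, if $Z_e$ is small then all of them satisfy (iii), and the old $\lambda$ equals $1$ along them.

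Using \eqref{door} with $\frac\tau2$ in place of $\tau$, make each new $\hat C\subset Q_+$ an upper cell whose door is the union of the balls $Z_e$ over the related pairs $e=(\hat C,\hat D)$. Make each new $\hat D\subset Q_-$ a lower cell whose door is the projection of $\frac12\hat D$. Leave $\lambda$ unchanged outside the new cells. The new triple is smooth and satisfies (b) and (c). The integral curves just considered are calibrated, and $\gamma_e$ is a link, so (C1) holds.

To check (C2), let a calibrated curve $\gamma$ join the cores of a new upper cell $\hat C$ and a new lower cell $\hat E$. It is vertical in $\hat C$ and crosses the floor, so its horizontal position there lies in some $Z_e$, where $e=(\hat C,\hat D)$ is a related pair. There is a calibrated curve $\eta$ with the same horizontal position in $\hat C$ that ends in the core of $\hat D$. Since $b$ is smooth, $\gamma$ and $\eta$ are parts of one integral curve, and the lowest point of one of them lies on the other. By Lemma \ref{block}, both lowest points lie in the same cell. Thus $\hat E=\hat D$, which is related to $\hat C$.
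\end{proof}

It remains to iterate Lemma \ref{refine}, using $\Sigma$ to protect enough geodesics at each step.

\begin{proof}[Proof of Theorem \ref{realise}]
\emph{The construction.} Start from the triple $(0,1,1)$, and use \eqref{door} to make $Q_+$ an upper and $Q_-$ a lower $\tau_0$-cell, both with door $[-w_0/2,w_0/2]^{n-1}$. The segment between their centres is a link, and they are related since $\Gamma\neq\varnothing$. So this is a $\tau_0$-configuration.

Let $\tau_j=2^{-j}\tau_0$. Suppose that a $\tau_j$-configuration has been constructed, with metric $g_j$ and distance $d_j$. We say that its cells are of \emph{generation} $j$. Let $\delta_j>0$ be given by Lemma \ref{stable} for $d_j$ and $k=j+1$, decreased if necessary so that $\delta_j\le\delta_{j-1}/2$ when $j\ge1$. Take a finite subset of $B_{j+1}$ that is $\delta_j/16$-dense in the Euclidean distance, and join each pair of its points by a $d_j$-geodesic. Let $\Sigma_j$ be the union of these geodesics. Lemma \ref{refine} with $\Sigma=\Sigma_j$ gives the next configuration.

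For $k>j$, the $k$th triple agrees with the $j$th outside the cores of generation $j$. On these cores the $j$th triple is $(0,1,1)$, and each component of the $k$th differs from it by at most $\tau_j$. Hence the triples converge uniformly. Let $g$ and $d$ be the metric and the distance of the limit triple. Then $d_j\to d$ locally uniformly, and $g$ as well as every $g_j$ satisfies
\[(1-\tau_0)|v|\le|v|_g\le(1+\tau_0)^3|v|\le(1+\varepsilon)|v|.\]

Let $A_\pm$ be the set of points of $Q_\pm$ that lie in a cell of every generation. These sets are compact and totally disconnected, and they miss at most the fraction $\sum_j9n\tau_j<\varepsilon$ of the volume of $Q_\pm$. Near any point outside $A_+\cup A_-$ the sequence $g_j$ is eventually constant, so $g$ is smooth there. This proves (1).

\emph{Proof of (2).} Let $U_j$ be the complement of the union of the cells of generation $j$. The sets $U_j$ increase with $j$. We claim that
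\begin{equation}\label{sandwich}
d_j(p,q)\le d(p,q)\le d_j(p,q)+\delta_j\qquad\text{for all }p,q\in U_j\cap B_{j+1}.
\end{equation}

Since $g_{j+1}=g_j$ on $\Sigma_j$, we have $d_{j+1}\le d_j$ between points of the chosen finite set. Both distances are at most twice the Euclidean one, so $d_{j+1}\le d_j+\delta_j/2$ on $B_{j+1}\times B_{j+1}$. Summing over the generations from $j$ on gives the upper bound.

For the lower bound, consider a Lipschitz curve between $p,q\in U_j$. By uniform continuity, only finitely many of its excursions into the interiors of the cells of generation $j$ reach a core. By Lemma \ref{shield} and Lemma \ref{refine}(c), the $g_{j+1}$-length of each of these excursions is at least the $d_j$-distance between its endpoints. On the remaining arcs $g_{j+1}=g_j$. Hence $d_{j+1}(p,q)\ge d_j(p,q)$. The same holds in all later generations, and \eqref{sandwich} follows.

Now let $\gamma^1,\gamma^2\colon[0,1]\to\R^n$ be non-constant $d$-geodesics that agree on $[0,s]$, where $0<s<1$, and let $t\in(s,1]$. The cells of generation $j$ are finitely many disjoint compact sets, and their diameters tend to zero with $j$. So any fixed non-trivial arc meets $U_j$ for all large $j$. We can therefore choose, for large $j$, points of $U_j$
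\[o^j\to\gamma^1_0,\qquad p^j\to\gamma^1_s,\qquad q^j_i\to\gamma^i_t\quad(i=1,2)\]
such that $o^j,p^j\in\gamma^1([0,s])$ and $o^j,p^j,q_i^j$ lie on $\gamma^i$ in this order. For large $j$ these points belong to $B_{j+1}$, we have $d_j(o^j,p^j)\ge1/(j+1)$, and \eqref{sandwich} gives
\[d_j(o^j,p^j)+d_j(p^j,q_i^j)\le d(o^j,p^j)+d(p^j,q_i^j)=d(o^j,q_i^j)\le d_j(o^j,q_i^j)+\delta_j.\]
By the choice of $\delta_j$,
\[d_j(q_1^j,q_2^j)<|d_j(p^j,q_1^j)-d_j(p^j,q_2^j)|+\frac1{j+1}.\]
The two geodesics have the same speed, so the right-hand side tends to zero. Thus $\gamma^1_t=\gamma^2_t$, and $(\R^n,d)$ is non-branching.

\emph{Proof of (3).} The inequality is part of Lemma \ref{calib}. Let $p\in A_+$ and $q\in A_-$, and let $C_j\ni p$ and $D_j\ni q$ be their cells of generation $j$. By Lemma \ref{refine}(a), the points lie in the cores of these cells.

If $(p,q)\in\Gamma$, then $C_j$ and $D_j$ are related. By (C1) there are $p^j\in C_j$ and $q^j\in D_j$ with $d_j(p^j,q^j)=p^j_n-q^j_n$. In the limit, $d(p,q)=p_n-q_n$.

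Conversely, suppose that $d(p,q)=p_n-q_n$. Then $p$ and $q$ are joined by a curve that is calibrated for the limit triple. Fix $j$. By Lemma \ref{block}, the only cores of generation $j$ that the curve meets are those of $C_j$ and $D_j$. Consider its arc between its highest point in the core of $D_j$ and its lowest point in the core of $C_j$. The limit triple agrees with the $j$th one along this arc, so $C_j$ and $D_j$ are related by (C2). Since this holds for every $j$ and $\Gamma$ is closed, $(p,q)\in\Gamma$.
\end{proof}

\begin{remark}
The limit field $b$ is continuous and vanishes on $A_+$. Hence all the transport rays that leave a point of $A_+$ are tangent there to the vertical direction. Such tangency is what strong non-branching in the sense of \cite{AR} excludes. The example shows that tangency alone, without any common initial segment, can destroy the existence of optimal maps.
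\end{remark}

\begin{remark}
The construction is local. On a complete smooth Riemannian manifold of dimension at least three, make the metric flat in a small ball by a uniformly small change, and insert a much smaller rescaled copy of the metric of Theorem \ref{main}. Branching can be detected in an arbitrarily small neighbourhood of the branching point, so the resulting space is non-branching. The distances between the two boxes are those of the rescaled model. Thus every such Riemannian metric is a uniform limit of continuous non-branching metrics for which the Brenier--McCann theorem fails.
\end{remark}

\end{document}
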